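\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,mdframed,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{restated}{Theorem~\ref{thm:main}}

\newcommand{\Tok}{\operatorname{Tok}}
\newcommand{\Seg}{\operatorname{Seg}}
\newcommand{\Split}{\operatorname{Split}}
\newcommand{\Merge}{\operatorname{Merge}}

\title{Online Tokenization with Optimal Delay via Offline Windows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A BPE tokenizer extracts special tokens, splits the remaining text into pretokens with a regular expression, and applies byte-pair encoding (BPE) to each pretoken. Dalirrooyfard and Ye (2026) showed that this pipeline can be run online in near-linear time with delay $O(mt)$, where $m$ is the number of merge rules and $t$ is the length of the longest token. Their proof rests on two dynamic data structures for BPE.

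We give a short, self-contained proof that uses neither. Once every $\Theta(mt)$ characters, our algorithm moves a window along the pending text, runs offline BPE on it in two ways, and outputs the tokens on which the runs agree. The delay and space bounds are unchanged. The total time drops to $O(n)$ and the preprocessing time to $O(m)$.
\end{abstract}

\section{Introduction}

Before a language model reads a text, the text is converted to tokens, most often by a pipeline built around byte-pair encoding (BPE) \cite{Gag94,SHB16}. When the text arrives as a stream, one wants to release each token soon after it is determined, without storing the whole input.

Streaming algorithms were first found for single stages of the pipeline: pretokenization \cite{LYM26} and BPE \cite{BM23,JG26,MLY26}. Dalirrooyfard and Ye \cite{DY26} then treated the pipeline as a whole. Their main theorem achieves delay $O(mt)$ in near-linear time, and they show that delay $o(mt)$ is impossible in polynomial time unless $\mathbf P=\mathbf{NP}$.

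Their algorithm decides on one token at a time. For this it needs the first BPE token of two strings that change at both ends. One string is handled by the incremental algorithm of Jiang and Gong \cite{JG26}, which uses string-matching automata and centroid decompositions, augmented with an order-maintenance structure. The other is handled by a mirror image of that algorithm. A control loop keeps both in step with a third structure for pretoken boundaries. We ask how much of this is needed:

\begin{center}
{\it Can optimal delay be achieved with offline BPE alone?}
\end{center}

\subsection{Formalizing Online Tokenization}

We use the model of \cite{DY26}. Fix an alphabet $\Sigma$, a finite set $S^*$ of nonempty strings called special tokens, a regular expression $R$, and a merge list $M$. The expression is \emph{total}, meaning that its language $L$ contains every single character. The tokenization $\Tok(x)$ is computed in three stages.

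\begin{enumerate}
\item Special tokens ($\Seg$). Scan $x$ from left to right. If a special token starts at the current position, replace the longest such token $u$ by a new symbol $s^*(u)$ and jump past it. Otherwise copy one character. The maximal runs of copied characters are the \emph{segments}.
\item Pretokenization ($\Split$). Split each segment into \emph{pretokens} by repeatedly removing its longest nonempty prefix in $L$.
\item BPE ($\Merge$). Tokens are numbered, with the characters first. For each further token $d$, the list $M$ has one rule $(\mu,\nu)\mapsto d$ with $\mu,\nu<d$. For each such $d$ in increasing order, \emph{pass} $d$ scans the current sequence from left to right and replaces non-overlapping occurrences of $\mu\nu$ by $d$. This is done to each pretoken separately.
\end{enumerate}
The resulting tokens and the special symbols, in order, form $\Tok(x)$.

Write $\preceq$ for the prefix order. A token sequence is \emph{stable} for $x$ if it is a prefix of $\Tok(xy)$ for every $y\in\Sigma^*$, and $\Tok_\preceq(x)$ is the longest stable sequence. An online algorithm reads characters one at a time and only appends to its output. It has \emph{delay} $k$ if, after reading any $x=x_1\cdots x_i$, its output $P$ satisfies
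\[
\Tok_\preceq(x_1\cdots x_{i-k})\preceq P\preceq \Tok_\preceq(x).
\]

Let $n$ be the input length, $m\ge1$ the number of rules, and $t$ the largest number of characters spelled by a BPE token. (If there are no rules, read $m$ as $1$.) Let $\ell$ be the length of the longest special token, or $0$ if there is none. The \emph{lookback} $b$ is the least integer such that every $z\in L$ with $|z|>b$ has a proper prefix in $L$ of length at least $|z|-b$. It is $\infty$ if no such integer exists, and totality gives $b\ge 1$.

As in \cite{DY26}, the sizes of $R$ and $S^*$, and hence of $\Sigma$, count as constants, and $M$ is canonical: BPE maps the spelling of each token to that token. In particular, distinct rules have distinct pairs. Time and space are measured on a word RAM.

\subsection{Our Contributions}

\begin{theorem}[Online Tokenization with Optimal Delay]\label{thm:main}
For every set of special tokens $S^*$, total regular expression $R$ and merge list $M$, there is a deterministic online tokenization algorithm with preprocessing time $O(m)$, total time $O(n)$, space $O(\min(n,b)+mt)$ and delay $3mt+4\ell=O(mt)$.
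\end{theorem}

This implies the main theorem of \cite{DY26} (Theorem~1.7 there). That theorem has the same space and delay bounds, preprocessing time $O(mt)$, and total time $O(n(\log^2t+\log m+\log\min(n,b)))$. Our hidden constants are polynomial in the sizes of $R$ and $S^*$, so the algorithm lies in the class to which their hardness result applies. The proof uses nothing beyond textbook automata constructions.

We keep three ideas from \cite{DY26}. The first is to test stability against just two continuations; Lemma~\ref{lem:two} is a static form of their argument. The second is to track tentative pretoken boundaries by storing the earliest start for each automaton state. Lemma~\ref{lem:maintain} does this inside Thompson's NFA simulation \cite{Tho68}. The third is to recompute every $\Theta(mt)$ steps, which they do inside one of their data structures. Our contribution is to batch the whole stability test in this way, so that both dynamic BPE structures become unnecessary. We also supply a step that the reduction for special tokens needs (Remark~\ref{rem:special}).

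The price is that our algorithm holds back up to $\Theta(mt)$ characters even on easy inputs, where theirs releases finished pretokens at once. It is not intended as a practical low-latency tokenizer.

\paragraph{Recent Work}
For BPE alone, Mamouras, Li and Yang \cite{MLY26} give a bounded-delay streaming algorithm that is linear in the input length. Verma and Ying \cite{VY26} reduce the worst-case update time of \cite{JG26} from $O(\log^2t)$ to $O(\log t)$, and Nidh\"ogg \cite{Nid26} obtains zero delay in polynomial time. Re-encoding a window of text is also used in the serving system of \cite{ZC26}.

\section{Technical Overview}

\paragraph{Two Continuations}
Call the pretoken boundaries of the current input its \emph{cuts}. Further input can erase some of them, but it always erases a final run of cuts, and it never creates a cut among the characters already read. So there are two extreme futures. If the input stops, all cuts survive. If the earliest extendable pretoken is extended, only the cuts up to its start $\beta$ survive. Away from the end of the input, the next token in any future equals the next token in one of these two.

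\paragraph{Windows}
BPE needs only $mt$ characters of lookahead. Take $K\ge mt$ and a window holding the next $2K$ pending characters. Two offline runs on the window then give the tokens of both extreme futures in its first half. If they agree, we output at least $K$ characters' worth of tokens. If they disagree, we output the common part, which brings the output up to the longest stable prefix, and we can wait for $K$ more characters. Either way, $K$ characters pay for the $O(K)$ work.

\paragraph{Organization.}
Section~\ref{sec:prelims} proves the facts about offline BPE that we need. Section~\ref{sec:main} proves Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelims}

Position $p$ of a string is the gap after its $p$-th character. We write $x(p,c]=x_{p+1}\cdots x_c$, and $x_{\le p}$ and $x_{>p}$ for the parts before and after position $p$. For $p\le0$, the prefix $x_{\le p}$ is the empty string $\epsilon$. The length $|P|$ of a token sequence is the number of characters it spells. A token \emph{starts at} $p$ if the tokens before it have total length $p$. The first token of $\Merge(u)$ is $\phi(u)$.

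A sequence that is stable for $x$ is stable for every extension of $x$. Moreover,
\begin{equation}\label{eq:cover}
\text{if $P$ is stable for $x$ and $|P|\ge j$, then }\Tok_\preceq(x_{\le j})\preceq P,
\end{equation}
because both sequences are prefixes of $\Tok(x)$ and $\Tok_\preceq(x_{\le j})$ is no longer than $P$.

The next lemma is due to Berglund and van der Merwe \cite[Lemma~2 and Theorem~2]{BM23}. We include its proof.

\begin{lemma}[Locality]\label{lem:local}
Let $u,v\in\Sigma^*$.
\begin{enumerate}
\item (Restart) If $\Merge(uv)$ has a token boundary at position $|u|$, then $\Merge(uv)=\Merge(u)\Merge(v)$.
\item (Lookahead) $\Merge(u)$ and $\Merge(uv)$ have a common prefix of length at least $|u|-mt$. In particular, $\phi(uv)=\phi(u)$ if $|u|>mt$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the first case no pass merges across position $|u|$, so every pass acts on each side as it would act on that side alone.

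For the second, run BPE on $u$ and $uv$ side by side. Initially $u$ is a common prefix. If $G$ is a common prefix before a pass, the two scans make the same decisions until at most one token of $G$ is unread. What they have written by then is a common prefix of length at least $|G|-t$. There are $m$ passes.
\end{proof}

To run BPE offline we keep a list of occurrences for each pair, as in Re-Pair \cite{LM00} and in \cite{ZMG23}. The usual heap-based implementation would give total time $O(n\log(mt))$ in Theorem~\ref{thm:main}, already within the bound of \cite{DY26}. The following version avoids the logarithm.

\begin{lemma}[Offline BPE]\label{lem:offline}
After $O(m)$ preprocessing, $\Merge(u)$ can be computed in $O(|u|+m)$ time and space.
\end{lemma}

\begin{proof}
Keep the current token boundaries in a doubly linked list, together with the tokens between them, and give each rule a queue. To \emph{file} a boundary, append it to the queue of the rule matching the two tokens around it, if there is such a rule. First file all boundaries from left to right. Pass $d$ then goes through the queue of its rule $(\mu,\nu)\mapsto d$. It skips an entry that is no longer a boundary between $\mu$ and $\nu$. Otherwise it merges the two tokens, and files the left and then the right boundary of the new token.

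Every adjacent pair is filed when it is formed. A pair $(\mu,\nu)$ is formed only at the start, if both tokens are characters, and otherwise only in pass $\max(\mu,\nu)$. So each queue is filled during a single earlier sweep. By induction every sweep moves from left to right, every queue is sorted, and every pass performs exactly the merges in the definition of BPE.

There are at most $3|u|$ filings, and each needs one rule lookup. For pairs of characters, use a table of constant size. In pass $d$, only rules $(\mu,\nu)$ with $\max(\mu,\nu)=d$ can match. Group the rules by this maximum in preprocessing. For the duration of pass $d$, enter its group into two arrays indexed by the other token, one array for each side. Lookups then take $O(1)$ time, and filling and clearing the arrays takes $O(m)$ time over all passes.
\end{proof}

The same bound holds for applying $\Merge$ separately to the pieces of a split string: join the pieces with a separator that occurs in no rule, and delete the separators afterwards.

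\section{Optimal Delay from Offline BPE}\label{sec:main}

\begin{restated}
There is a deterministic online tokenization algorithm with preprocessing time $O(m)$, total time $O(n)$, space $O(\min(n,b)+mt)$ and delay $3mt+4\ell$.
\end{restated}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first assume that there are no special tokens, and obtain delay $3K$ for any integer $K$ with $mt\le K=O(mt)$. Special tokens are added at the end. Throughout, $x$ is the input so far and $i=|x|$.

\paragraph{Cuts}
Let $C(z)$ be the set of \emph{cuts} of a string $z$, that is, position $0$ and the ends of its pretokens. Suppose $P\preceq\Tok(z)$ and $p=|P|<|z|$. By Restart, the rest of $\Tok(z)$ is obtained by splitting $z_{>p}$ at the cuts of $z$ and applying $\Merge$ to each piece. In particular,
\begin{equation}\label{eq:next}
\text{the token after $P$ in $\Tok(z)$ is $\phi(z(p,c])$, where $c$ is the first cut of $z$ after $p$.}
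\end{equation}

\begin{lemma}[Surviving Cuts]\label{lem:cuts}
Let $y\ne\epsilon$, and let $s$ be the least cut of $x$ such that $x_{>s}y'\in L$ for some nonempty $y'\preceq y$. Then $C(xy)\cap[0,i]=C(x)\cap[0,s]$.
\end{lemma}

\begin{proof}
The cut $s$ exists, since $i$ qualifies by totality. From a cut $c<s$ of $x$, no match in $xy$ ends after position $i$, so the longest match from $c$ is the same in $x$ and in $xy$. By induction from $c=0$, the two strings have the same cuts up to $s$. The longest match from $s$ in $xy$ ends after $i$.
\end{proof}

Let $\beta$ be the least cut of $x$ such that $x_{>\beta}y^*\in L$ for some nonempty string $y^*$, and fix a shortest such $y^*$. This string is used only in the analysis. By Lemma~\ref{lem:cuts}, for every $y$, including $y=\epsilon$,
\begin{equation}\label{eq:chain}
C(xy)\cap[0,i]=C(x)\cap[0,s]\quad\text{for some $s\ge\beta$, with $s=\beta$ when $y=y^*$.}
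\end{equation}

\begin{lemma}[Two Continuations]\label{lem:two}
Let $P$ be stable for $x$, with $|P|<i-mt$. If the same token $\tau$ follows $P$ in $\Tok(x)$ and in $\Tok(xy^*)$, then $P\tau$ is stable for $x$.
\end{lemma}

\begin{proof}
Fix $y$, let $p=|P|$, and let $c$ be the first cut of $xy$ after $p$. If $c\le i$, then by \eqref{eq:chain} it is also the first cut of $x$ after $p$. By \eqref{eq:next}, the same token follows $P$ in $\Tok(xy)$ and in $\Tok(x)$.

If $c>i$, then by \eqref{eq:chain} the string $xy^*$ has no cut in $(p,i]$ either. By \eqref{eq:next} and Lookahead, the token after $P$ is $\phi(x_{>p})$ in both $\Tok(xy)$ and $\Tok(xy^*)$.
\end{proof}

\begin{lemma}[Maintaining the Cuts]\label{lem:maintain}
The sorted list of cuts and the value $\beta$ can be maintained in amortized $O(1)$ time per character, with $O(1)$ space besides the list. Cuts may be discarded from the front of the list at any time.
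\end{lemma}

\begin{proof}
Take an NFA for $L$ without $\epsilon$-moves, with start state $q_0$. For each state $q$, store the least cut $f(q)$ of $x$ such that reading $x_{>f(q)}$ can lead from $q_0$ to $q$, or $\infty$ if there is none. Initially $f(q_0)=0$ and all other values are $\infty$. Then $\beta$ is the minimum of $f(q)$ over the states $q$ with a nonempty path to an accepting state.

When a character $a$ arrives, compute
\[
g(q)=\min\{f(q'):q'\xrightarrow{a}q\},\qquad s=\min\{g(q):q\text{ is accepting}\}.
\]
Thus $g(q)$ is the least cut $c$ of $x$ such that $x_{>c}a$ can lead to $q$, and $s$ is the cut of Lemma~\ref{lem:cuts} for $y=a$. So we delete the cuts greater than $s$ from the back of the list and append $i+1$.

The surviving old cuts are exactly those up to $s$. Hence the new $f(q)$ is $g(q)$ if $g(q)\le s$ and $\infty$ otherwise, after which the new cut is accounted for by $f(q_0)\gets\min(f(q_0),i+1)$. Each cut is inserted once and deleted at most once, and the update of $f$ never reads the list.
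\end{proof}

\paragraph{The Algorithm}
Let $P$ be the output so far and $p=|P|$. We store the buffer $x_{>p}$, the cuts after $p$, and the values of Lemma~\ref{lem:maintain}. Each iteration of the loop below is called a \emph{round}.

\begin{mdframed}
{\bf WindowTokenization$(x_i)$}
\begin{enumerate}
\item Append $x_i$ to the buffer, and update the cuts and $\beta$. If $K$ does not divide $i$, return.
\item While $i-p\ge2K$:
\begin{enumerate}
\item Let $W=x(p,p+2K]$. Compute $A$, the BPE of $W$ split at all cuts of $x$, and $B$, the BPE of $W$ split only at the cuts that are at most $\beta$.

\emph{($A$ predicts $\Tok(x)$ and $B$ predicts $\Tok(xy^*)$.)}
\item Let $G$ be the longest common prefix of $A$ and $B$ whose tokens all start before position $p+K$ of $x$. Output $G$, increase $p$ by $|G|$, and discard the characters and cuts up to $p$.
\item If $|G|<K$, return.
\end{enumerate}
\end{enumerate}
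\end{mdframed}

\paragraph{Soundness}
Suppose that $P$ is stable at the start of a round, and let $z$ be $x$ or $xy^*$. Then $\Tok(z)$ is $P$ followed by the BPE of $z_{>p}$ split at the cuts of $z$. By \eqref{eq:chain}, the cuts of $z$ inside $W$ are those used for $A$ or for $B$, respectively. So the round sees the true pieces, except that its last piece may be truncated at position $p+2K$. Since $mt\le K$, Lookahead gives
\begin{equation}\label{eq:window}
\text{$PA$ agrees with $\Tok(x)$, and $PB$ with $\Tok(xy^*)$, on all tokens starting before $p+K$.}
\end{equation}
Hence $PG$ is a common prefix of $\Tok(x)$ and $\Tok(xy^*)$. The tokens of $G$ start before $p+K\le i-mt$, so Lemma~\ref{lem:two}, applied once per token, shows that $PG$ is stable. By induction the output is always stable.

\paragraph{Completeness}
Suppose $K$ divides $i$. When the loop ends, one of the following holds for the updated $P$ and $p$.
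\begin{enumerate}
\item[(I)] $p>i-2K$.
\item[(II)] Different tokens follow $P$ in $\Tok(x)$ and in $\Tok(xy^*)$, and $\beta\le p<i-K$.
\end{enumerate}
Indeed, if (I) fails, then the last round had $|G|<K$. This gives $p<i-K$. The tokens after $G$ in $A$ and $B$ start in the first half of the window, so they differ by the maximality of $G$. By \eqref{eq:window}, they are the tokens after $P$ in $\Tok(x)$ and $\Tok(xy^*)$. If $\beta>p$, then $x$ and $xy^*$ would have the same first cut after $p$, and \eqref{eq:next} would make these tokens equal. So (II) holds.

In case (I), \eqref{eq:cover} gives $\Tok_\preceq(x_{\le i-2K})\preceq P$. In case (II), $P=\Tok_\preceq(x)$, which is stronger. The loop runs once every $K$ characters, so the delay is at most $3K$.

\paragraph{Performance}
Preprocessing computes the token lengths, $t$, and the tables of Lemma~\ref{lem:offline} in $O(m)$ time. By that lemma, a round takes $O(K)$ time and space. At most $n/K$ rounds have $|G|\ge K$. Every other round ends the loop, which also happens at most $n/K$ times. With Lemma~\ref{lem:maintain}, the total time is $O(n)$.

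For the space, we show that $i-p<2K+b$ when the loop ends. This is clear in case (I). Otherwise the last round had $A\ne B$, so its window contained a cut greater than $\beta$. The first cut $c$ after $\beta$ therefore satisfies $c<p+2K$. Since $y^*$ is shortest, the longest proper prefix of $x_{>\beta}y^*$ that lies in $L$ is $x(\beta,c]$. The definition of lookback gives $i-c+|y^*|\le b$ (trivially so if $|x_{>\beta}y^*|\le b$), and the claim follows. Thus the buffer and the list of cuts never hold more than $\min(n,3K+b)$ entries each.

\paragraph{Extension to Special Tokens}
Let $\sigma(x)$ be the result of the scan $\Seg$, modified to write $s^*(u)\square^{|u|-1}$ for a special token $u$, where $\square$ is a padding symbol. Then $|\sigma(x)|=|x|$. Each decision of the scan looks at most $\ell$ characters ahead, so $\sigma(x)$ can be produced online with a lag of $\ell$ characters, in $O(1)$ space and $O(1)$ time per character. Let $\Sigma'$ be $\Sigma$ together with the new symbols, and let
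\[
L'=\Sigma'\cup\{z\in L:\text{no special token is a substring of }z\}.
\]
An NFA for $L'$ of polynomial size comes from the product of an NFA for $L$ with the string-matching automaton of $S^*$ \cite{AC75}. The lookback of $L'$ is at most $b$, because prefixes of a string without special tokens contain none either.

Let $\Tok'$ be tokenization over $\Sigma'$ with language $L'$, merge list $M$ and no special tokens. No segment contains a special token, and each new symbol forms a pretoken by itself. Hence $\Tok(x)$ is $\Tok'(\sigma(x))$ with the padding erased.

We run the algorithm above for $\Tok'$, with $K=mt+\ell$, on the lagged stream. Let $w$ be the string it has been fed, and let $P$ be its output. Our own output $Z$ is $P$ with the padding erased. The time and space bounds carry over. Since $w\preceq\sigma(xy)$ for every $y$, the sequence $Z$ is stable for $x$.

For the delay, consider the end of a loop, and let $i=|w|$, $p$, $\beta$ and $y^*$ refer to $w$. In case (I), $Z$ spells at least $p>i-2K$ characters of $x$, so $\Tok_\preceq(x_{\le i-2K})\preceq Z$ by \eqref{eq:cover}.

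In case (II), the word $w_{>\beta}y^*\in L'$ has length greater than one. It is therefore a string over $\Sigma$ with no special token, and $w_{>\beta}=x(\beta,i]$ was copied by the scan of $x$. As $\beta+\ell<i$, the scans of $x_{\le i}$ and $x_{\le i}y^*$ agree with the scan of $x$ up to position $\beta$. After that they copy everything. So
\[
\sigma(x_{\le i})=w\qquad\text{and}\qquad\sigma(x_{\le i}y^*)=wy^*.
\]
The two different tokens in (II) start at $p\ge\beta$, so neither is padding. Thus $\Tok(x_{\le i})$ and $\Tok(x_{\le i}y^*)$ differ right after $Z$, and $\Tok_\preceq(x_{\le i})\preceq Z$.

Adding the lag, the delay is at most $3K+\ell=3mt+4\ell$. This proves Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}\label{rem:special}
The proof in \cite{DY26} handles special tokens by placing a segmenter in front of an online algorithm for $\Merge\circ\Split$. For this to keep the delay bounded, $L$ must first be restricted as above. Take $R=a^*c\mid a$, the single rule $(a,a)\mapsto d$, and $S^*=\{c\}$. Every pretoken is then a single $a$, so $\Tok_\preceq(a^n)=a^n$. But for $n\ge2$, the function $\Merge\circ\Split$ starts with $a$ on $a^n$ and with $d$ on $a^nc$. An online algorithm for it with the unrestricted $R$ can output nothing on $a^n$.
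\end{remark}

\section*{Statement on AI Usage}

This paper was written by an AI model. The proofs have not been machine-checked, and the algorithm has not been implemented.

\end{document}
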